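# A short proof of Rice's theorem for ultimate traces of cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervelle, Formenti and Guillon showed that every nontrivial property of traces of binary cellular automata that is stable under ultimate coincidence is undecidable. We give a short proof. For a non-surjective automaton, we reduce from nilpotency by writing a computation in codewords that the automaton can never produce. A surjective automaton can be replaced by a non-surjective one that has the same trace from time 1 on. The only result used without proof is Kari's theorem on nilpotency, which is also the starting point of the original proof.

## 1. Introduction

Let $X=\{0,1\}^{\mathbb Z}$. A *binary cellular automaton* (CA) is a map $G:X\to X$ of the form
$$G(x)_i=g(x_{i-r},\dots,x_{i+r}),$$
where $r\ge1$ is the *radius* and $g$ is the *local rule*. The local rule also sends each word of length $n+2r$ to an *image* of length $n$.

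A *column* of $G$ is a sequence $(G^t(x)_i)_{t\ge0}$ with $x\in X$ and $i\in\mathbb Z$. The *trace* $\tau_G\subseteq\{0,1\}^{\mathbb N}$ is the set of all columns. By shift invariance, taking $i=0$ gives the same set.

Let $\sigma$ delete the first letter of a sequence. Two subshifts $\Sigma,\Gamma\subseteq\{0,1\}^{\mathbb N}$ *ultimately coincide* if $\sigma^J\Sigma=\sigma^J\Gamma$ for some $J$. A property $\mathcal P$ of subshifts is *stable under ultimate coincidence* if it never distinguishes two such subshifts.

**Theorem** (Cervelle, Formenti and Guillon [2]). *Let $\mathcal P$ be stable under ultimate coincidence. Suppose that it holds for the traces of some, but not all, binary CA. Then it is undecidable whether the trace of a given binary CA satisfies $\mathcal P$.*

### Previous work

Kari proved that nilpotency is undecidable [7], and deduced a Rice theorem for limit sets in which the alphabet is part of the input [8]. Guillon and Richard obtained a version for binary limit sets [4]. For traces, Cervelle and Guillon [3] treated a smaller class of properties, and the theorem above was then obtained in [2, Section 5]. I know of no later simplification.

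The proof in [2] builds a four-layer automaton and studies its *polytrace*, the union of the traces of its layers. Most of the work lies in returning to two letters. This uses two realization theorems. One is imported from [1]. The other is proved using freezing borders, ungrouping and semifinite automata. Nilpotent traces are handled separately.

### What is new

The new contribution is the proof, which consists of Propositions A and B below. Like [2], it reduces from the following problem.

A *spreading CA* is a map $N:Q^{\mathbb Z}\to Q^{\mathbb Z}$ of the form $N(z)_i=\nu(z_i,z_{i+1})$. Here $Q$ is a finite set with an element $\bot$ such that $\nu(\bot,q)=\nu(q,\bot)=\bot$ for all $q$. It is *nilpotent* if, for some $J\ge1$, we have $N^J(z)_i=\bot$ for all $z$ and $i$.

**Kari's theorem** ([7]; see [6, Theorem 1] for this form). *It is undecidable whether a given spreading CA is nilpotent.*

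**Proposition A.** *Fix a non-surjective binary CA $D$. From a spreading CA $N$ one can compute a binary CA $F$ such that:*

1. *if $N$ is nilpotent, then $\tau_F$ ultimately coincides with $\tau_D$;*
2. *otherwise, $\tau_F=\{0,1\}^{\mathbb N}$.*

**Proposition B.** *For every binary CA $G$ there is a non-surjective binary CA $D$ with $\sigma\tau_D=\sigma\tau_G$.*

**Proof of the Theorem.** Replacing $\mathcal P$ by its negation if necessary, assume that $\{0,1\}^{\mathbb N}$ does not satisfy $\mathcal P$. Some trace $\tau_G$ does satisfy it. By Proposition B, so does $\tau_D$ for some non-surjective $D$. For the CA $F$ of Proposition A, the trace $\tau_F$ then satisfies $\mathcal P$ if and only if $N$ is nilpotent. Kari's theorem finishes the proof. ∎

Each proposition is proved by defining one automaton and checking one invariant. No polytraces, semifinite automata or imported realization theorems are needed, and nilpotent traces are not a special case.

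The proof also avoids two points left unaddressed in [2]. The last lemma of Section 5 there is stated for one-sided CA but is applied to arbitrary CA. Its proof also asserts, without argument, that a non-nilpotent trace contains a nonzero periodic sequence. Here all neighbourhoods are allowed, and that assertion is not used.

Several ingredients are borrowed. The counting arguments in Lemmas 1 and 2 are classical (Myhill [10], Hedlund [5]), and are included in full. Marking codewords with a word that has no preimage is an idea from [4]. Mirror-symmetric markers appear in [2]. The "conveyor belt" in Section 3 goes back to Kim and Roush [9]; see also Salo [11].

## 2. Proof of Proposition A

Let $D$ be non-surjective, of radius $r$.

**Lemma 1.** *There is a word $u$ such that every $y\in D(X)$ avoids $u$ and has a preimage that avoids $u$.*

*Proof.* By compactness, some word $w_0$, of length $n$ say, occurs in no element of $D(X)$. So the $2^{kn+2r}$ words of length $kn+2r$ have at most $(2^n-1)^k$ different images. For large $k$, two of these words therefore have the same image, the same first $2r$ letters and the same last $2r$ letters. Call them $w'<w$, in lexicographic order.

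Replacing an occurrence of $w$ by $w'$ makes a word lexicographically smaller without changing its image. So for $y\in D(X)$, the least preimage of $y_{-j}\cdots y_j$ avoids $w$. Letting $j\to\infty$, compactness gives a preimage of $y$ that avoids $w$. Take $u=w_0w$. ∎

**Codewords.** Identify $Q\setminus\{\bot\}$ with a subset of $\{0,1\}^k$ for some $k$, and put $h=|u|+k+3$. For $a,b\in\{0,1\}$ and $q\in Q\setminus\{\bot\}$, define the *codeword*
$$\langle a,b,q\rangle=1^h\,0\,u\,a\,b\,q\,0 .$$
It has length $\ell=2h+1$. We call $q$ its *state*. The letter $a$ records the background on which the codeword is written, and $b$ is a free bit.

A codeword ends in $0$ and contains $1^h$ only as a prefix. Hence two occurrences of codewords never overlap. Let $\pi$ be the CA that simultaneously replaces every codeword $\langle a,b,q\rangle$ by $a^\ell$ and leaves all other cells unchanged. It fixes every configuration that avoids $u$, so Lemma 1 gives
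$$D(\pi(X))=D(X).\tag{1}$$

**The automaton.** To obtain $F(x)$, start from $y=D(\pi(x))$. Consider every interval $I$ of length $\ell$ such that

- $x$ has a codeword $\langle a,b,q\rangle$ on $I$, immediately followed by a codeword $\langle a',b',q'\rangle$ with $\nu(q,q')\ne\bot$, and
- $y$ is constant on $I$, say equal to $c$.

On each such interval, overwrite $y$ with $\langle c,b',\nu(q,q')\rangle$. These intervals are disjoint. Thus $F$ is a CA, of radius $2\ell+r$, and its local rule is computable from $N$.

**The invariant.** The configuration $y$ avoids $u$, so it contains no codeword. Since codewords cannot overlap, *the only codewords of $F(x)$ are those just written*. Applying $\pi$ erases them and restores $y$. That is,
$$\pi\circ F=D\circ\pi.\tag{2}$$

**If $N$ is nilpotent.** Let $J$ be as in the definition of nilpotency. Given $x$, let $z_j$ be the state of the codeword of $x$ that starts at $j\ell$, or $\bot$ if there is none. Every codeword at time $t+1$ is written from two consecutive codewords at time $t$. So, by induction, any codeword of $F^t(x)$ that starts at $j\ell$ has state $N^t(z)_j$.

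For $t\ge J$ no such codeword exists, since $\bot$ is not the state of a codeword. The same argument applies to all shifts of $x$, so $F^t(x)$ has no codewords at all. By (2),
$$F^t(x)=\pi(F^t(x))=D^t(\pi(x))\qquad\text{for all }x\in X\text{ and }t\ge J.$$
Since $J\ge1$, this and (1) give $\sigma^J\tau_F=\sigma^J\tau_D$.

**If $N$ is not nilpotent.** For each $n$, some $z$ satisfies $N^{2n}(z)_{-n}\ne\bot$. Since $\bot$ spreads, $N^t(z)_j\ne\bot$ whenever $-n\le j\le n-t$. By compactness, there is a $z$ whose orbit never contains $\bot$.

Take any bits $(b_j)_{j\in\mathbb Z}$, and let $x$ be the concatenation of the codewords $\langle 0,b_j,z_j\rangle$. Then $\pi(x)$ is constant, so each $D^t(\pi(x))$ is constant, say equal to $c_t$. By induction, $F^t(x)$ is the concatenation of the codewords
$$\langle c_t,\;b_{j+t},\;N^t(z)_j\rangle,\qquad j\in\mathbb Z.$$
The cell that initially holds $b_0$ has column $b_0b_1b_2\cdots$. Hence $\tau_F=\{0,1\}^{\mathbb N}$. ∎

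## 3. Proof of Proposition B

If $G$ is not surjective, take $D=G$. So let $G$ be surjective, with radius $r$ and local rule $g$. We will run $G$ inside marked blocks that never move. Each block has a spare cell, and overwriting that cell will destroy surjectivity.

**Lemma 2** (Hedlund). *Every nonempty word has exactly $4^r$ preimages.*

*Proof.* Among the words of a given length, the average number of preimages is $4^r$. So if the lemma fails, some word $w$ has $n<4^r$ preimages. The $4^{rk}$ words $wv_1wv_2\cdots v_kw$ with $|v_i|=2r$ then have $n^{k+1}$ preimages in total, namely the concatenations of $k+1$ preimages of $w$. For large $k$ one of these words has no preimage, contradicting surjectivity. ∎

### Blocks

For a nonempty word $v$, let $v^{\mathbb Z}$ be the periodic configuration that repeats $v$. Define the word $\gamma(v)$, of the same length, by $G(v^{\mathbb Z})=\gamma(v)^{\mathbb Z}$. In particular, $\gamma$ acts on single letters. We choose a length $p$ and a set of pairs $(a,v)\in\{0,1\}\times\{0,1\}^p$, called *tags*.

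- **Case 1: $\gamma(0)\ne\gamma(1)$.** Take $p=1$. The tags are $(0,1)$ and $(1,0)$.
- **Case 2: $\gamma(0)=\gamma(1)=e$.** Take a prime $p>4^r$. The tags are the pairs $(e,v)$ with $v$ non-constant.

Every tag satisfies $v\ne a^p$. Moreover, *if $(a,v)$ is a tag, so is $(\gamma(a),\gamma(v))$.* This is clear in Case 1. In Case 2, the $p$ shifts of $v^{\mathbb Z}$ are distinct because $p$ is prime. If $\gamma(v)$ were constant, they would give it $p>4^r$ preimages, contradicting Lemma 2.

Put $m=2p+4$, and write $v^R$ for the reversal of $v$. A *block* is an occurrence of a word
$$a^m\;v\;b\,c\,d\;v^R\;a^m,\qquad (a,v)\text{ a tag},\quad b,c,d\in\{0,1\}.$$
It has length $L=2m+2p+3$. The two factors $a^m$ are its *margins*, and the part between them is its *core*. The cells holding $b,c,d$ are its *data cells*. A block is *isolated* if it overlaps no other block. Isolated blocks may be adjacent.

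**Lemma 3.** *No block contains a data cell of another block.*

*Proof.* Let two blocks start at $0$ and at $\delta>0$. We must show that $\delta>m+p+2$.

Suppose that $\delta<m$. The left margins meet, so the blocks have the same letter $a$. Each block contains the core of the other, so both have the same nonempty set of cells with letter different from $a$. The first and last of these cells are symmetric about the centre of either block. So the centres agree, a contradiction.

Suppose that $m\le\delta\le m+p+2$. Since $m=2p+4$, the left margin of the second block covers the cells $m+p+3,\dots,m+2p+3$. In the first block these cells hold the non-constant word $v^Ra$, a contradiction. ∎

### The automaton

Given $x$, define a permutation $s$ of the $b$-cells and $d$-cells of its isolated blocks as follows.

- A $b$-cell goes to the $b$-cell of the isolated block adjacent on the right. If there is no such block, it goes to the $d$-cell of its own block.
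- A $d$-cell goes to the $d$-cell of the isolated block adjacent on the left. If there is no such block, it goes to the $b$-cell of its own block.

For example, a maximal run of three adjacent isolated blocks gives the conveyor belt
$$\begin{matrix} b&\to&b&\to&b\\ \uparrow&&&&\downarrow\\ d&\leftarrow&d&\leftarrow&d\end{matrix}$$

To obtain $D(x)$, apply $\gamma$ to each letter outside the isolated blocks, and rewrite each isolated block by
$$a^m\,v\;b\,c\,d\;v^R\,a^m\ \longmapsto\ \gamma(a)^m\,\gamma(v)\;\,b'\,\gamma(a)\,d'\;\,\gamma(v)^R\,\gamma(a)^m .$$
The letters $b'$ and $d'$ come from applying $g$ along the belt: at a $b$-cell or $d$-cell $i$,
$$D(x)_i=g\big(x_{s^{-r}(i)},\dots,x_{s^{r}(i)}\big).$$
These rules are shift invariant and inspect only a bounded neighbourhood, so $D$ is a CA.

**The invariant.** *The isolated blocks of $x$ and of $D(x)$ occupy the same intervals.*

*Proof.* Each isolated block of $x$ is rewritten as a block. Let $I$ be any other interval of length $L$. If $I$ contains a data cell of an isolated block of $x$, then by Lemma 3 it carries a block in neither $x$ nor $D(x)$. Suppose that it contains no such cell.

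In Case 1, every letter of $I$ is updated by $\gamma$, which is the identity or complementation. The set of block words is closed under complementation. So $I$ carries a block in $D(x)$ if and only if it does in $x$. Thus $x$ and $D(x)$ have blocks on the same intervals, and hence also isolated blocks on the same intervals.

In Case 2, $D(x)$ equals $e$ outside the cores of the isolated blocks of $x$. The centre of $I$ is at distance more than $m$ from the centre of each such core, so the middle $2p+3$ cells of $I$ meet none of them. These cells are therefore constant in $D(x)$, and $I$ carries no block. Thus the rewritten blocks are the only blocks of $D(x)$. They are disjoint, hence isolated. ∎

### Conclusion

**We have $\sigma\tau_D\subseteq\sigma\tau_G$.** By the invariant, the isolated blocks and the permutation $s$ stay the same along the whole orbit of $x$. There are four kinds of cells.

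- A cell outside the isolated blocks, or in one of their margins, follows a column of $G$ started from a constant configuration.
- A cell of $v$ or $v^R$ follows a column of $G$ started from $v^{\mathbb Z}$.
- A $b$-cell or $d$-cell $i$ follows the column at $0$ of $G$ started from $(x_{s^j(i)})_{j\in\mathbb Z}$.
- A $c$-cell agrees with the margins of its block from time $1$ on.

**We have $\tau_G\subseteq\tau_D$.** Take a bi-infinite concatenation of blocks. Every interval of length $L$ contains a data cell of one of them. By Lemma 3 there are no further blocks, so all of them are isolated. Their $b$-cells can hold any configuration, and that configuration evolves by $G$.

**The CA $D$ is not surjective.** By the invariant, every isolated block of $D(x)$ has $c=a$. So a bi-infinite concatenation of blocks with $c\ne a$ has no preimage.

The two inclusions give $\sigma\tau_D=\sigma\tau_G$. This proves Proposition B and completes the proof of the Theorem. ∎

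## References

1. J. Cervelle, E. Formenti, P. Guillon. Sofic trace subshift of a cellular automaton. *CiE 2007*, LNCS 4497, 152–161.
2. J. Cervelle, E. Formenti, P. Guillon. Ultimate traces of cellular automata. *STACS 2010*, LIPIcs 5, 155–166. Version with appendices: arXiv:1001.0251.
3. J. Cervelle, P. Guillon. Towards a Rice theorem on traces of cellular automata. *MFCS 2007*, LNCS 4708, 310–319.
4. P. Guillon, G. Richard. Revisiting the Rice theorem of cellular automata. *STACS 2010*, LIPIcs 5, 441–452. arXiv:1001.0253.
5. G. A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. *Math. Systems Theory* 3 (1969), 320–375.
6. J. Jalonen, J. Kari. On the conjugacy problem of cellular automata. arXiv:1906.00796.
7. J. Kari. The nilpotency problem of one-dimensional cellular automata. *SIAM J. Comput.* 21 (1992), 571–586.
8. J. Kari. Rice's theorem for the limit sets of cellular automata. *Theoret. Comput. Sci.* 127 (1994), 229–254.
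9. K. H. Kim, F. W. Roush. On the automorphism groups of subshifts. *Pure Math. Appl. Ser. B* 1 (1990), 203–230.
10. J. Myhill. The converse of Moore's Garden-of-Eden theorem. *Proc. Amer. Math. Soc.* 14 (1963), 685–686.
11. V. Salo. A note on subgroups of automorphism groups of full shifts. arXiv:1507.00820.
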